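\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\Al}{\mathbb{A}}
\newcommand{\pw}{\mathcal{P}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\pf}{\pw(\omega)/\fin}
\newcommand{\betan}{\beta\mathbb{N}\setminus\mathbb{N}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newenvironment{proof}{\noindent\textbf{Proof:}\ }{\hfill$\blacksquare$\medskip}
\newtheorem{theor}{Theorem}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{quest}{Question}[section]

\title{The Autohomeomorphisms Added by a Cohen Real}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One Cohen real adds a nowhere trivial autohomeomorphism of $\betan$ to any
model of set theory. When the ground model satisfies OCA and MA, all
autohomeomorphisms of the extension are determined: they are germs of ground
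model automorphisms of the Cohen algebra. The resulting group is simple and
has cardinality $2^{\aleph_0}$, and each of its members is trivial on one
clopen set and nowhere trivial on the complement.
\end{abstract}

\section{Introduction}

The \emph{trivial} automorphisms of $\pf$, or dually the trivial
autohomeomorphisms of $\betan$, are those that come from a bijection between
two cofinite sets of integers. Rudin \cite{rudin} showed that the Continuum
Hypothesis provides many others, and Shelah \cite{pf} found a model in which
there are no others. Shelah's conclusion follows from PFA \cite{ss88}, from
OCA and MA \cite{vel93}, and even from OCA alone \cite{dfv}. Such proofs have
two stages. An automorphism is shown to be trivial on many infinite sets, and
the local witnesses are then assembled. Shelah and Stepr\={a}ns \cite{ss94}
proved that the first conclusion can hold for every automorphism while the
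assembly fails. They asked how small the group can be if it has a nontrivial
member, and what can be said about the ideal of sets on which an automorphism
is trivial. Stepr\={a}ns \cite{st03} later obtained small groups with
nontrivial members, all of them trivial on a dense ideal. At the other
extreme, a nowhere trivial automorphism is consistent with MA and the failure
of CH \cite{ss02}.

The Cohen model has long been a test case. Nontrivial automorphisms exist
after $\aleph_2$ Cohen reals are added to a model of CH \cite{ss89}. Brian and
Dow \cite{bd} recently extended this to any number of Cohen reals below
$\aleph_\omega$, and to larger numbers under hypotheses such as SCH and
$\square$. They asked whether, with the help of large cardinals, a large Cohen
model could have only trivial automorphisms.

This paper shows that a single Cohen real $c$ adds nontrivial automorphisms to
any model $V$, and it finds all of them when $V$ satisfies OCA and MA. The
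first example is given by a formula. Let $a(x)$ be the interpretation of a
name $a$ by a Cohen real $x$, and let $c_n$ be $c$ with its $n$th digit
reversed. Then
$$a(c)\longmapsto\{n : n\in a(c_n)\}$$
is well defined modulo finite sets, and it is a nowhere trivial automorphism
(Theorem~\ref{exist}). So the question of Brian and Dow has a negative answer.
With $\kappa$ Cohen reals, the same formula gives a nowhere trivial
automorphism of $\pw(\kappa)/\fin$. This settles, also negatively, the problem
raised in \cite{lm} of whether ZFC makes every automorphism of
$\pw(\kappa)/\fin$ trivial off a countable set.

The main result, Theorem~\ref{main}, is that over a model of OCA and MA
\emph{every} automorphism of $\pf$ in $V[c]$ has the form
$$a(c)\longmapsto\{n : k_n\in a(c_n)\},$$
where the $c_n$ are Cohen reals converging to $c$ and the $k_n$ are integers.
The whole group is thereby identified with a group of germs of automorphisms
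of the Cohen algebra. It follows (Theorem~\ref{conseq}) that the group has
only $2^{\aleph_0}$ members and that every automorphism which is trivial on a
dense ideal is trivial. Thus the second stage of Shelah's argument can succeed
while the first fails, which is the reverse of the situation in \cite{ss94}.
The group is also simple. Simplicity was known under CH and in the
$\aleph_2$-Cohen model \cite{fuchino}, and it fails when all automorphisms are
trivial \cite{vd}.

The terminology and the results to be quoted will now be fixed. Equality and
inclusion modulo finite sets are written $=^*$ and $\subseteq^*$, the class of
$X$ is $[X]$, and ``almost all'' means all but finitely many.

\begin{defin}
An automorphism $\Phi$ of $\pw(\kappa)/\fin$ is \emph{trivial on}
$A\subseteq\kappa$ if there is a one-to-one function $f$ from a cofinite
subset of $A$ into $\kappa$ such that $\Phi([X])=[f[X]]$ for all
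$X\subseteq A$. The collection of such sets $A$ is $\mathcal{J}(\Phi)$. If it
contains no infinite set then $\Phi$ is \emph{nowhere trivial}.
\end{defin}

OCA is Todorcevic's axiom: an open graph on a separable metric space either
has an uncountable complete subgraph or is covered by countably many
independent sets. It implies $2^{\aleph_0}>\aleph_1$, and its conjunction with
MA is consistent relative to ZFC \cite{tod}.

Power sets of countable sets carry the Cantor topology. The next two facts can
be found in \cite{bj}. The second is due to Jalali-Naini and Talagrand.

\begin{lemma}\label{cat}
\begin{enumerate}
\item A nonmeagre subset of a Polish space stays nonmeagre when any number of
Cohen reals is added.
\item An ideal on a countable set which contains the finite sets is nonmeagre
if and only if, for every sequence of pairwise disjoint finite sets, it
contains the union of infinitely many terms.
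\end{enumerate}
\end{lemma}

The following is due to Velickovic \cite{vel86} for automorphisms. For the
general form see \cite[Chapter 1]{aq}.

\begin{lemma}\label{borel}
Let $D$ be countable and let $\Theta:\pw(D)\to\pf$ preserve symmetric
differences and intersections and vanish on finite sets. Suppose that
$\Theta(X)=[f(X)]$ for all $X$, where $f$ is Borel. Then there is a function
$h$ from a subset of $\omega$ to $D$ such that $\Theta(X)=[h^{-1}X]$ for all
$X$.
\end{lemma}

\begin{defin}
A family of sets is \emph{hereditary} if it is closed under subsets. An ideal
$I$ on a countable set $Q$ is \emph{strongly countably determined} if there
are closed hereditary families $K_i\subseteq\pw(Q)$, for $i\in\omega$, such
that the following holds for every $d\geq1$: a set belongs to $I$ if and only
if, for each $i$, it is the union of $d$ members of $K_i$ and a finite set.
\end{defin}

The one deep result to be used is Farah's lifting theorem. It was proved from
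PFA in \cite{luzin} and from OCA and MA in \cite{biba}, in both cases for a
somewhat larger class of ideals. It is not needed for Theorem~\ref{exist}.

\begin{lemma}[Farah]\label{farah}
Assume OCA and MA. Let $D$ and $Q$ be countably infinite, let $I$ be a
strongly countably determined ideal on $Q$, and let $\Psi:\pw(D)\to\pw(Q)/I$
be a homomorphism which vanishes on finite sets. Then there are a continuous
$H:\pw(D)\to\pw(Q)$ and a nonmeagre ideal $\mathcal{K}$ on $D$, containing the
finite sets, such that $H(X)$ represents $\Psi(X)$ for every
$X\in\mathcal{K}$.
\end{lemma}

\section{The proof}

The construction of new automorphisms requires no hypothesis on the ground
model $V$.

\begin{theor}\label{exist}
Let $\kappa$ be an infinite cardinal. After $\kappa$ Cohen reals are added to
$V$, the algebra $\pw(\kappa)/\fin$ has a nowhere trivial involution and $\pf$
has at least $2^\kappa$ nowhere trivial involutions. In particular, one Cohen
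real adds a nowhere trivial automorphism of $\pf$.
\end{theor}

\begin{proof}
Let $\BB$ be the completion, in $V$, of the order of finite partial functions
from a set $L$ to $2$, and let $g:L\to2$ be generic. In $V$, fix an infinite
cardinal $\lambda$ and pairwise disjoint nonempty sets $S_\xi\subseteq L$ for
$\xi<\lambda$. Let $T_\xi$ be the automorphism of $\BB$ which interchanges $0$
and $1$ at every coordinate in $S_\xi$.

A member $a=\langle a_\xi:\xi<\lambda\rangle$ of the product $\BB^\lambda$,
computed in $V$, is a name for the set $a(g)$ of all $\xi$ such that $a_\xi$
lies in the generic filter. The map $a\mapsto[a(g)]$ is a homomorphism onto
the algebra $\pw(\lambda)/\fin$ of $V[g]$. Its kernel consists of those $a$
for which there is a finite $p\subseteq g$ with $p\wedge a_\xi=0$ for almost
all $\xi$. Define an involution of $\BB^\lambda$ by
$$\theta(a)=\langle T_\xi(a_\xi):\xi<\lambda\rangle .$$
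Any finite $p$ is fixed by almost all $T_\xi$, so $\theta$ maps the kernel
onto itself. It therefore induces an automorphism $\Phi$ of
$\pw(\lambda)/\fin$ whose square is the identity.

A set $X\subseteq\lambda$ in $V$ has a name with values $0$ and $1$, so $\Phi$
fixes $[X]$. If points $i_\xi\in S_\xi$ are chosen in $V$, then $\Phi$ sends
the class of $\{\xi:g(i_\xi)=1\}$ to its complement. Suppose that $f$
witnesses the triviality of $\Phi$ on an infinite set $A$. It may be assumed
that $A$ is countable and is the domain of $f$. Since $\Phi$ sends an element
to its complement, $f$ has only finitely many fixed points. Take a countable
$M\subseteq\lambda$ in $V$ which includes $A\cup f[A]$. For comeagre many
$X\subseteq M$ the set $f[A\cap X]\setminus X$ is infinite, and by
Lemma~\ref{cat} one such $X$ belongs to $V$. This contradicts
$\Phi([A\cap X])\leq\Phi([X])=[X]$. Hence $\Phi$ is nowhere trivial.

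For the first assertion take $L=\lambda=\kappa$ and $S_\xi=\{\xi\}$. For the
second take $L=\kappa\times\omega$, $\lambda=\omega$ and $S_n=S\times\{n\}$,
where $S\in V$ is a nonempty subset of $\kappa$. The resulting automorphism
moves the class of $\{n:g(\alpha,n)=1\}$ exactly when $\alpha\in S$. So
different sets $S$ give different automorphisms, and the forcing does not
change $2^\kappa$. The last assertion is the case $\kappa=\omega$.
\end{proof}

For the rest of this section $c\in2^\omega$ is a Cohen real over $V$ and $\BB$
is the regular open algebra of $2^\omega$ in $V$. The basic open set given by
$s\in2^{<\omega}$ is $U_s$.

\begin{defin}
Let $\Al=\BB^\omega$, computed in $V$. For $a\in\Al$ and a Cohen real $x$ over
$V$ put
$$a(x)=\{n:(\exists m)\ U_{x\rest m}\leq a_n\}.$$
Let $z_s\in\Al$ have $n$th coordinate $U_s$ if $n\geq|s|$, and $0$ otherwise.
Let $\mathcal{F}_c$ be the filter on $\Al$ generated by $\{z_s:s\subset c\}$,
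and let $\Gamma_c$ be the group of those automorphisms of $\Al$ which belong
to $V$ and map $\mathcal{F}_c$ onto itself.
\end{defin}

The algebra $\Al$ is complete and atomless in $V$ and has a countable dense
subset. So it is isomorphic to $\BB$, as is its restriction to any nonzero
element. The set $a(c)$ is cofinite exactly when $a\in\mathcal{F}_c$. Hence
the algebra $\pf$ of $V[c]$ is $\Al/\mathcal{F}_c$, and each
$\theta\in\Gamma_c$ induces an automorphism of it by
$$\Phi_\theta([a(c)])=[\theta(a)(c)].$$

\begin{defin}
A \emph{Cohen sequence} is a sequence $\langle(c_n,k_n):n\in\omega\rangle$ in
$V[c]$ such that each $c_n$ is a Cohen real over $V$ and each $k_n$ is in
$\omega$. It \emph{represents} the automorphism $\Phi$ if, for every
$a\in\Al$,
$$\Phi([a(c)])=[\{n:k_n\in a(c_n)\}].$$
\end{defin}

Taking $a=z_s$ for $s\subset c$ shows that in this case $c_n\to c$ and
$k_n\to\infty$.

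\begin{lemma}\label{unique}
The following hold in $V[c]$.
\begin{enumerate}
\item Two Cohen sequences which represent the same automorphism agree at
almost all $n$.
\item Let $D\in V$ be countable and let $h,h'$ be finite-to-one functions from
cofinite subsets of $\omega$ to $D$. If $h^{-1}X=^*h'^{-1}X$ for all
$X\in\pw(D)\cap V$, then $h(n)=h'(n)$ for almost all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $(c_n,k_n)\neq(c'_n,k'_n)$ for infinitely many $n$. Regard the
sequences $a$ of clopen subsets of $2^\omega$ as a product of countable
discrete spaces. Since $k_n$ and $k'_n$ tend to infinity, comeagre many $a$
satisfy $k_n\in a(c_n)$ and $k'_n\notin a(c'_n)$ for infinitely many $n$. By
Lemma~\ref{cat} one such $a$ is in $V$, so the two sequences represent
different maps. Similarly, if $h(n)\neq h'(n)$ infinitely often, then
$h^{-1}X\neq^*h'^{-1}X$ for comeagre many $X$, and hence for some $X\in V$.
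\end{proof}

\begin{lemma}\label{exact}
Let $\theta$ be, in $V$, a complete homomorphism from $\Al$ to itself, and let
$w\in\Al$. Suppose that $\theta(a)(c)\cap w(c)=^*a(c)\cap w(c)$ for all
$a\in\Al$. Then for every sufficiently long $s\subset c$,
$$\theta(a)\wedge w\wedge z_s=a\wedge w\wedge z_s\quad\mbox{for all }a\in\Al.$$
If $\theta$ is an automorphism, then it is the identity below $w\wedge z_s$.
\end{lemma}

\begin{proof}
For each $n$ the set $\{a:n\in\theta(a)(c)\}$ is a $V$-generic ultrafilter on
$\Al$. It is therefore $\{a:k_n\in a(c_n)\}$ for some integer $k_n$ and Cohen
real $c_n$. The sequence which is $(c_n,k_n)$ for $n\in w(c)$, and $(c,n)$
elsewhere, represents the identity. By Lemma~\ref{unique} there is $m$ such
that, for all $n\in w(c)\setminus m$ and all $a\in\Al$, one has
$n\in\theta(a)(c)$ if and only if $n\in a(c)$. Any $s\subset c$ of length at
least $m$ which forces this statement is as required.

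Now let $\theta$ be an automorphism and put $p=w\wedge z_s$. Substituting
$a=p$ and $a=\theta^{-1}(p)$ gives $p\leq\theta(p)$ and $p\leq\theta^{-1}(p)$.
So $\theta(p)=p$, and then $\theta(a)=a$ for $a\leq p$.
\end{proof}

Farah's theorem cannot be applied in $V[c]$, where its hypotheses fail. It
will be applied in $V$, to an ideal which codes the names for finite sets.

\begin{defin}
Let $Q=2^{<\omega}\times\omega$, and for $t\in2^{<\omega}$ let
$Q_t=\{(s,n):s\supseteq t\mbox{ and }n\geq|t|\}$. Let $I$ be the ideal of all
$y\subseteq Q$ such that $\{t:y\cap Q_t=\emptyset\}$ is dense in
$2^{<\omega}$.
\end{defin}

The next lemma is the analogue of a result of Farah and Solecki \cite{fs} on
nowhere dense sets of rationals. Its proof uses a familiar combinatorial
property of dense open sets (see \cite{bj}).

\begin{lemma}\label{determined}
The ideal $I$ is strongly countably determined.
\end{lemma}

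\begin{proof}
Fix $t\in2^{<\omega}$ and $d\geq1$. Let $L^l$ consist of all $y\subseteq Q$
for which there are $|t|=m_0<m_1<\dots<m_d\leq l$ such that, for $i<d$, every
$s\supseteq t$ of length $m_i$ has an extension $s'$ of length $m_{i+1}$ with
$y\cap Q_{s'}=\emptyset$. The families $L^l$ are closed and hereditary, they
increase with $l$, and their union $L$ includes $I$.

The union of any $y_1,\dots,y_d\in L$ misses some $Q_s$ with $s\supseteq t$.
To see this, let $m^j_0,\dots,m^j_d$ be witnesses for $y_j$ and put $s_0=t$.
Suppose that $i<d$ of the indices have been used, and that $|s_i|\leq m^j_i$
for every unused $j$. Use next an index $j$ for which $m^j_{i+1}$ is least
among the unused ones, and extend $s_i$ to $s_{i+1}$ of length $m^j_{i+1}$
with $y_j\cap Q_{s_{i+1}}=\emptyset$. In the end $s=s_d$ works.

Enumerate $Q$ in type $\omega$, and for nonempty $y$ let $l(y)$ be the least
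index of a member of $y$. Put
$$K_{t,d}=\{\emptyset\}\cup\{y\neq\emptyset:y\in L^{l(y)}\}.$$
This is a closed hereditary subfamily of $L$, and every member of $I$ has a
cofinite subset in it. Conversely, suppose that for some $d$ and every $t$ the
set $y$ is a union of $d$ members of $K_{t,d}$ and a finite set. Then every
$t$ has an extension $s$ with $y\cap Q_s$ finite, and lengthening $s$ makes
this intersection empty. So $y\in I$. The countably many families $K_{t,d}$
are therefore as required.
\end{proof}

\begin{defin}
A pair $(s,k)\in Q$ will be called a \emph{cell} of \emph{level} $k$. It is
identified with the member of $\Al$ which is $U_s$ at coordinate $k$ and $0$
elsewhere. A \emph{partition} is a maximal antichain of $\Al$ which consists
of cells and belongs to $V$. For partitions $D$ and $E$ write $D\leq_mE$ if
every cell of $E$ of level at least $m$ lies below a cell of $D$. Write
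$D\leq^*E$ if this holds for some $m$.
\end{defin}

The cells are dense in $\Al$, and any two of them are comparable or disjoint.
Finitely many partitions have a common refinement, so each $\leq_m$ is
directed.

From now on $V$ is assumed to satisfy OCA and MA. Fix a name $\dot\Phi$ which
every condition forces to be an automorphism of $\pf$, and write $\Phi$ for
its value. Each partition generates a copy of the ground model's power set of
$\omega$ inside $\Al$. The first task is to show that $\Phi$ is given by a
function on each of these copies.

\begin{lemma}\label{local}
For every partition $D$ there is a name $\dot h_D$ for a function from
$\omega$ to $D$ such that it is forced that
$$\Phi\bigl(\bigl[({\textstyle\bigvee}X)(c)\bigr]\bigr)=[h_D^{-1}X]
\quad\mbox{for all }X\in\pw(D)\cap V.$$
\end{lemma}

\begin{proof}
Work first in $V$. For $a\in\Al$ choose $F(a)\in\Al$ which is forced to
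represent $\Phi([a(c)])$. For each $s$ choose an ultrafilter $u_s$ on $\BB$
containing $U_s$, and define a homomorphism $j:\Al\to\pw(Q)$ by
$$j(a)=\{(s,n):a_n\in u_s\}.$$
If $a(c)$ is forced to be finite, then $a\wedge z_t=0$ for a dense set of $t$,
and so $j(a)\in I$. Hence $X\mapsto j(F(\bigvee X))$ induces a homomorphism
from $\pw(D)$ to $\pw(Q)/I$ which vanishes on finite sets. Let $H$ and
$\mathcal{K}$ be given for it by Lemmas \ref{farah} and \ref{determined}.

Now pass to $V[c]$, where $c$ is an arbitrary Cohen real. By the maximal
principle it is enough to find a suitable function there. Let $r(k)$ be the
cell $(s,k)\in D$ with $s\subset c$. Then $r$ is one-to-one and
$(\bigvee X)(c)=r^{-1}X$ for $X\in\pw(D)\cap V$. For $y\subseteq Q$ let
$$\mathrm{ev}(y)=\{n:(\exists m)(\forall s\supseteq c\rest m)\ (s,n)\in y\}.$$
Notice that $\mathrm{ev}(j(a))=a(c)$. If $y\in V$ and $y\sd j(a)\in I$, then
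$y$ and $j(a)$ agree on $Q_t$ for some $t\subset c$, and so
$\mathrm{ev}(y)=^*a(c)$. Extend $H$ by continuity and put
$f=\mathrm{ev}\circ H$. This is a Borel function on the whole of $\pw(D)$, and
\begin{equation}\label{onK}
[f(X)]=\Phi([r^{-1}X])\quad\mbox{for }X\in\mathcal{K}.
\end{equation}

Two applications of Lemma~\ref{cat}(2) show that
$\mathcal{K}\times\mathcal{K}$, viewed as an ideal on two copies of $D$, is
nonmeagre in $V$. It remains nonmeagre in $V[c]$ and is invariant under finite
changes, so every Borel set which includes it is comeagre. In particular
$f(Y)\sd f(Y')=^*f(Y\sd Y')$ for comeagre many pairs $(Y,Y')$. Translating by
$(X,X)$ shows that, for any $X\subseteq D$, comeagre many pairs satisfy
$$f(Y)\sd f(Y')=^*f(Y\sd Y')=^*f(X\sd Y)\sd f(X\sd Y').$$
By the Kuratowski--Ulam theorem, $[f(Y)\sd f(X\sd Y)]$ takes a single value
$\Theta(X)$ for comeagre many $Y$. The identity
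$$f(Y)\sd f(X'\sd X\sd Y)=
\bigl(f(Y)\sd f(X\sd Y)\bigr)\sd\bigl(f(X\sd Y)\sd f(X'\sd X\sd Y)\bigr)$$
shows that $\Theta$ preserves $\sd$. The relation $[W]=\Theta(X)$ is Borel,
being obtained from a Borel relation by a category quantifier, and its
sections are countable. So $\Theta$ has a Borel lifting, by the Lusin--Novikov
theorem. Choosing $Y$ in $\mathcal{K}$ and using (\ref{onK}) gives
$$\Theta(X)=\Phi([r^{-1}X])\quad\mbox{for }X\in\mathcal{K}.$$
In particular $\Theta$ vanishes on finite sets. The expression
$\Theta(X\cap Y)\sd(\Theta(X)\wedge\Theta(Y))$ is additive in each variable.
It vanishes on $\mathcal{K}\times\mathcal{K}$, and hence on a comeagre set. A
comeagre subgroup of $\pw(D)$ is the whole group, so the Kuratowski--Ulam
theorem shows, one variable at a time, that the expression vanishes
everywhere. Lemma~\ref{borel} now provides a partial function $h$ from
$\omega$ to $D$ such that $\Phi([r^{-1}Y])=[h^{-1}Y]$ for all
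$Y\in\mathcal{K}$.

Let $X\in\pw(D)\cap V$ be arbitrary, and suppose that
$\Phi([r^{-1}X])\not\leq[h^{-1}X]$. Since $\Phi$ is an automorphism, there is
an infinite $A\subseteq r^{-1}X$ such that $\Phi([A])\wedge[h^{-1}X]=0$. Since
$\mathcal{K}$ is nonmeagre, some $Y\in\mathcal{K}$ has infinite intersection
with $r[A]$. Because $X\in V$, it may be assumed that $Y\subseteq X$. But then
$\Phi([A\cap r^{-1}Y])$ is a nonzero element below both $\Phi([A])$ and
$[h^{-1}X]$. This contradiction shows that $\Phi([r^{-1}X])\leq[h^{-1}X]$. The
same holds for $D\setminus X$, so equality holds and the domain of $h$ is
cofinite. Extend $h$ arbitrarily to $\omega$.
\end{proof}

Fix such names $\dot h_D$ in $V$. Applying Lemma~\ref{local} to the set of
cells of level less than $m$ shows that the level of $h_D(n)$ tends to
infinity with $n$. The functions also cohere:
\begin{equation}\label{cohere}
\mbox{if }D\leq^*E\mbox{ then }h_E(n)\leq h_D(n)\mbox{ for almost all }n.
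\end{equation}
Indeed, for almost all $n$ there is a cell $h'(n)\in D$ above $h_E(n)$. Given
$X\subseteq D$ in $V$, let $X'$ be the set of cells of $E$ lying below members
of $X$. Then $(\bigvee X')(c)=^*(\bigvee X)(c)$, so
$h'^{-1}X=^*h_E^{-1}X'=^*h_D^{-1}X$, and Lemma~\ref{unique} applies.

The second task is to assemble the functions $h_D$.

\begin{lemma}\label{directed}
The following hold in $V$.
\begin{enumerate}
\item Any $\aleph_1$ partitions have a $\leq^*$-upper bound. In particular, if
a $\leq^*$-cofinal family is divided into countably many pieces, then one
piece is $\leq^*$-cofinal.
\item A $\leq^*$-cofinal family is $\leq_m$-cofinal for some $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $D_\xi$ for $\xi<\omega_1$, consider pairs $(e,w)$ such that $e$ is a
finite antichain of cells, $w$ is a finite subset of $\omega_1\times\omega$,
and for each $(\xi,m)\in w$ every cell of $e$ of level at least $m$ lies below
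a cell of $D_\xi$. Order the pairs by reverse inclusion. Conditions with the
same $e$ are compatible, so the order is ccc. Any $\xi$ can be added to $w$,
with a large enough $m$. Any cell disjoint from all members of $e$ has a
subcell which can be added to $e$. So MA yields the bound.

For (2), suppose that for each $m$ the partition $D_m$ has no $\leq_m$-bound
in the family. Choose $D$ whose cells of level $k$ refine those of
$D_0,\dots,D_k$, so that $D_m\leq_mD$ for all $m$. Some member $E$ of the
family satisfies $D\leq_mE$ for some $m$, contrary to the choice of $D_m$.
\end{proof}

The use of OCA to uniformize a coherent family goes back to \cite{tod} and
\cite{vel93}. Here there is the further difficulty that different pairs of
names may agree below different conditions. The auxiliary real coordinate in
the following proof is a device of Moore \cite{moore}.

\begin{lemma}\label{glue}
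For every $t_0\in2^{<\omega}$ there are $t\supseteq t_0$ and a
$\leq^*$-cofinal family $\mathcal{Y}\in V$ such that $t$ forces that, for each
$n\geq|t|$, the cells $h_D(n)$ with $D\in\mathcal{Y}$ are pairwise comparable.
\end{lemma}

\begin{proof}
Work in $V$. Let $R_D=\{(s,n,q):s\Vdash\dot h_D(n)=q\}$. Identifying $D$ with
the pair $(D,R_D)$ makes the set of partitions a subspace of a Cantor space.
Say that $D$ and $E$ \emph{conflict on} $t$ if there are $s\supseteq t$,
$n\geq|t|$ and disjoint cells $q,q'$ such that $(s,n,q)\in R_D$ and
$(s,n,q')\in R_E$. This is an open relation. Its negation says that $t$ forces
$h_D(n)$ and $h_E(n)$ to be comparable for all $n\geq|t|$.

Define a graph on the pairs $(D,x)$, where $D$ is a partition and
$x\in2^\omega$. Join $(D,x)$ to $(E,y)$ if $x\neq y$ and $D$ and $E$ conflict
on every extension of $t_0$ of length $|t_0|+\Delta(x,y)$. Here $\Delta(x,y)$
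is the first place where $x$ and $y$ differ. The graph is open.

Suppose that $\{(D_\xi,x_\xi):\xi<\omega_1\}$ is a complete subgraph, and let
$E$ be a $\leq^*$-bound for the $D_\xi$. By (\ref{cohere}) there is one
$t\supseteq t_0$ which, for uncountably many $\xi$, forces that
$h_E(n)\leq h_{D_\xi}(n)$ for all $n\geq|t|$. No two of these $D_\xi$ conflict
on any extension of $t$. But two of the corresponding reals satisfy
$\Delta(x_\xi,x_\eta)\geq|t|$, which is a contradiction.

By OCA the graph is covered by independent sets $W_i$, for $i\in\omega$. By
the Baire category theorem, for each $D$ there are $i$ and $v\in2^{<\omega}$
such that $\{x:(D,x)\in W_i\}$ is dense in $U_v$. One pair $(i,v)$ serves for
a $\leq^*$-cofinal family $\mathcal{X}$. Let $T$ be the finite set of
extensions of $t_0$ of length $|t_0|+|v|$. Given $D,E\in\mathcal{X}$, there
are $(D,x)$ and $(E,y)$ in $W_i$ with $\Delta(x,y)=|v|$. So there is a member
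of $T$ on which $D$ and $E$ do not conflict.

Choose $l$ such that $\mathcal{X}$ is $\leq_l$-cofinal, and an ultrafilter
$\mathcal{U}$ on $\mathcal{X}$ containing all the sets
$\{E\in\mathcal{X}:D\leq_lE\}$. For each $D\in\mathcal{X}$ there is a member
of $T$ on which $D$ does not conflict with $E$, for a set of $E$ in
$\mathcal{U}$. Extend it to a condition $t_D$ which forces that $h_D(n)$ has
level at least $l$ for all $n\geq|t_D|$. There are $t$ and a $\leq^*$-cofinal
$\mathcal{Y}\subseteq\mathcal{X}$ such that $t_D=t$ for all $D\in\mathcal{Y}$.

Let $D,D'\in\mathcal{Y}$. The ultrafilter provides $E$ with $D\leq_lE$ and
$D'\leq_lE$ which conflicts with neither of them on $t$. Suppose that
$t\subset c$ and $n\geq|t|$. Then $h_E(n)$ is comparable with $h_D(n)$, so its
level is at least $l$. It therefore lies below a cell of $D$, and this cell
can only be $h_D(n)$. In the same way $h_E(n)\leq h_{D'}(n)$. Hence $h_D(n)$
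and $h_{D'}(n)$ are comparable.
\end{proof}

\begin{theor}\label{main}
Let $V$ satisfy OCA and MA and let $c$ be a Cohen real over $V$. In $V[c]$
every automorphism of $\pf$ is represented by a Cohen sequence, which is
unique up to finitely many terms. The map $\theta\mapsto\Phi_\theta$ is a
homomorphism from $\Gamma_c$ onto the automorphism group of $\pf$. Its kernel
consists of those $\theta$ which are the identity below some member of
$\mathcal{F}_c$.
\end{theor}

\begin{proof}
Any automorphism $\Phi$ in $V[c]$ has a name $\dot\Phi$ of the kind fixed
above. By genericity, the conclusion of Lemma~\ref{glue} holds for some
$t\subset c$ and some $\mathcal{Y}$. Let $\mathcal{Y}$ be $\leq_m$-cofinal.
For $n\geq|t|$ the cells $h_D(n)$ with $D\in\mathcal{Y}$ have a common level
$k_n$, and their first coordinates form a chain. Let $c_n$ be the union of
this chain.

Almost all $n$ satisfy $n\geq|t|$ and $k_n\geq m$, and for these $c_n$ is a
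Cohen real over $V$. Indeed, given a dense open $O\subseteq2^{<\omega}$ in
$V$, there is a partition included in $O\times\omega$. If $D\in\mathcal{Y}$ is
a $\leq_m$-bound for it, then $h_D(n)\in O\times\omega$. For the finitely many
remaining $n$ set $(c_n,k_n)=(c,n)$.

Given $a\in\Al$, choose $D\in\mathcal{Y}$ such that each of its cells of level
at least $m$ is below $a$ or disjoint from $a$. Let $X$ be the set of cells of
$D$ below $a$. Then $(\bigvee X)(c)=^*a(c)$, and for almost all $n$ one has
$h_D(n)\in X$ if and only if $k_n\in a(c_n)$. By Lemma~\ref{local} the
sequence represents $\Phi$. Its uniqueness is Lemma~\ref{unique}.

Choose a name for this sequence which every condition forces to be a Cohen
sequence. In $V$, let $\theta(a)_n$ be the Boolean value of
$\dot k_n\in a(\dot c_n)$. Since each $\dot c_n$ is forced to be generic,
$\theta$ is a complete homomorphism from $\Al$ to itself, and
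$\Phi([a(c)])=[\theta(a)(c)]$. Obtain $\eta$ from $\Phi^{-1}$ in the same way.
By Lemma~\ref{exact} there is a nonempty $s\subset c$ such that
$$\eta\theta(a)\wedge z_s=\theta\eta(a)\wedge z_s=a\wedge z_s
\quad\mbox{for all }a\in\Al.$$
Put $u=z_s\wedge\eta(z_s)$ and $v=z_s\wedge\theta(z_s)$. Both belong to
$\mathcal{F}_c$, and the displayed equations give $v\leq\theta(u)$ and
$u\leq\eta(v)$. For $a\leq u$ it follows that
$$\eta(\theta(a)\wedge v)\wedge u=\eta\theta(a)\wedge u=a,$$
and symmetrically for elements below $v$. So $a\mapsto\theta(a)\wedge v$ is an
isomorphism from the restriction of $\Al$ to $u$ onto its restriction to $v$.
The complements of $u$ and $v$ are nonzero, so this isomorphism extends, in
$V$, to an automorphism $\theta'$ of $\Al$. For every $a$ one has
$\theta'(a)\wedge v=\theta(a)\wedge v$, and hence
$[\theta'(a)(c)]=\Phi([a(c)])$. Thus $\theta'\in\Gamma_c$ and
$\Phi=\Phi_{\theta'}$. The description of the kernel follows from
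Lemma~\ref{exact} with $w=1$.
\end{proof}

\begin{theor}\label{conseq}
In the model of Theorem~\ref{main} there is a nowhere trivial automorphism of
$\pf$, and all of the following hold.
\begin{enumerate}
\item There are exactly $2^{\aleph_0}$ automorphisms.
\item For every automorphism $\Phi$ there is $A\subseteq\omega$ such that
$\mathcal{J}(\Phi)=\{X:X\subseteq^*A\}$. In particular, $\Phi$ is trivial if
every infinite set has an infinite subset in $\mathcal{J}(\Phi)$.
\item The shift $\Sigma([X])=[X+1]$ is not conjugate to its inverse.
\item The automorphism group is simple.
\end{enumerate}
\end{theor}

\begin{proof}
Theorem~\ref{exist} gives the nowhere trivial automorphism, and (1) holds
because a Cohen sequence is coded by a real. For (2) and (3), let
$\langle(c_n,k_n)\rangle$ represent $\Phi$.

Put $B=\{n:c_n=c\}$ and choose $A$ with $\Phi([A])=[B]$. For $X\subseteq A$,
$$\Phi([X])=[\{n\in B:k_n\in X\}].$$
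This map is an isomorphism of $\pw(A)/\fin$ onto $\pw(B)/\fin$, and the
function $n\mapsto k_n$ is finite-to-one. Since $[A]$ goes to $[B]$, the
function takes almost all of $B$ into $A$. By injectivity its values on $B$
almost cover $A$. By surjectivity it is one-to-one on a cofinite subset of
$B$, since a set splitting infinitely many of its fibres would not be in the
range. So $A\in\mathcal{J}(\Phi)$. Conversely, let $f$ witness that $\Phi$ is
trivial on $X$. Replacing $(c_n,k_n)$ by $(c,f^{-1}(n))$ for $n\in f[X]$ gives
another sequence representing $\Phi$. By uniqueness $f[X]\subseteq^*B$, and so
$X\subseteq^*A$. This proves (2).

Apart from finitely many terms, $\Phi\Sigma$ is represented by
$\langle(c_n,k_n-1)\rangle$ and $\Sigma^{-1}\Phi$ by
$\langle(c_{n+1},k_{n+1})\rangle$. If these automorphisms were equal, then
$k_{n+1}=k_n-1$ for almost all $n$, which is impossible. This proves (3).

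The proof of (4) follows the method of Anderson \cite{anderson}. An
automorphism is \emph{supported in} $b$ if it is the identity below the
complement of $b$. Let $N$ be a nontrivial normal subgroup. There are
$\Psi\in N$ and $b\neq0$ with $b\wedge\Psi(b)=0$. If $\Phi_1$ and $\Phi_2$ are
supported in $b$, then their commutator satisfies
$$[\Phi_1,\Phi_2]=[[\Phi_1,\Psi],\Phi_2]\in N.$$
Permutations of $\omega$ act transitively on the elements other than $0$ and
$1$. So $N$ contains the commutator of any two automorphisms supported in a
common element other than $1$.

The group is generated by automorphisms supported in elements other than $1$.
Indeed, if $\Phi$ is not the identity, take $b\neq0$ with $b\wedge\Phi(b)=0$
and $b\vee\Phi(b)\neq1$. Let $\tau$ be the involution which agrees with $\Phi$
below $b$ and is supported in $b\vee\Phi(b)$. Then $\tau\Phi$ is the identity
below $b$. It therefore suffices to find one element, other than $0$ and $1$,
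such that $N$ contains every automorphism supported in it.

The cells $y_s=(s,|s|)$ form a partition, and $z_s=\bigvee_{t\supseteq s}y_t$.
In $V$, divide each $y_s$ into nonzero pieces $y^i_s$, for
$i\in\mathbb{Z}\cup\{\infty\}$, and put $w_i=\bigvee_sy^i_s$. Each $w_i(c)$ is
infinite, because $w_i$ meets every $z_s$. Choose an automorphism $\sigma$ of
$\Al$ which is the identity below $w_\infty$ and takes $y^i_s$ to $y^{i+1}_s$
for all $s$ and all $i\in\mathbb{Z}$. It fixes every $z_s$, so it belongs to
$\Gamma_c$.

Let $\Phi=\Phi_\theta$ be supported in $[w_0(c)]$. By Lemma~\ref{exact},
$\theta$ is the identity below $z_s\setminus w_0$ for some nonempty
$s\subset c$. Put $u=w_0\wedge z_s\wedge\theta^{-1}(z_s)$. Both $u$ and
$\theta(u)$ lie below $w_0\wedge z_s$, which is strictly below $w_0$. So there
is an automorphism in $V$ which is supported in $w_0$ and agrees with $\theta$
below $u$. It agrees with $\theta$ below
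$z_s\wedge\theta^{-1}(z_s)\in\mathcal{F}_c$, and hence it also induces $\Phi$.
Thus it may be assumed that $\theta$ itself is supported in $w_0$.

Let $\rho$ be the automorphism of $\Al$ which equals
$\sigma^i\theta\sigma^{-i}$ below $w_i$ for each integer $i\geq0$, and is the
identity below the other $w_i$. Given $t\subset c$, choose $t'$ with
$t\subseteq t'\subset c$ and $\theta^{\pm1}(z_{t'})\leq z_t$. Since $\sigma$
fixes $z_t$ and $z_{t'}$, it follows that $\rho^{\pm1}(z_{t'})\leq z_t$. So
$\rho\in\Gamma_c$. Finally $\theta=\rho\sigma\rho^{-1}\sigma^{-1}$, and both
$\rho$ and $\sigma$ are the identity below $w_\infty$. Hence $\Phi\in N$.
\end{proof}

\section{Remarks and Open Questions}

Shelah and Stepr\={a}ns \cite{ss16} proved in ZFC that, for $\lambda$ below
the first inaccessible cardinal, every automorphism of $\pw(\lambda)/\fin$ is
trivial off a set of size at most $2^{\aleph_0}$. Theorem~\ref{exist}, applied
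with $\kappa=\kappa^{\aleph_0}$, shows that this bound can be attained.

Theorem~\ref{exist} also shows that a model in which all automorphisms of
$\pf$ are trivial, or merely somewhere trivial, is never a Cohen extension of
an inner model. This bears on the problem, studied in \cite{dow}, of obtaining
such models with $2^{\aleph_0}>\aleph_2$. Any construction which enlarges the
continuum by adding Cohen reals as its last step is in conflict with
Theorem~\ref{exist}. Nothing from \cite{dow} has been used here.

The case $\kappa=\omega$ of Theorem~\ref{exist} needs no choice. Let $V$ be a
model of ZF and DC in which every set of reals has the Baire property
\cite{sh84}. Then $V[c]$ has no free ultrafilter on $\omega$. Otherwise the
ground model sets forced into it by a given condition would form a meagre
filter in $V$, and countably many such filters and their duals would cover the
power set of $\omega$ in $V$. So ZF does not prove that a nontrivial
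automorphism yields a free ultrafilter on $\omega$.

The countability of the forcing was essential to Lemmas \ref{local} and
\ref{glue}, although the notion of a Cohen sequence makes sense for any number
of Cohen reals.

\begin{quest}
If uncountably many Cohen reals are added to a model of OCA and MA, is every
automorphism of $\pf$ represented by a sequence of generic filters?
\end{quest}

The model of Theorem~\ref{main} satisfies Martin's Axiom for $\sigma$-centred
orders but not the full axiom \cite{roitman}. The model of \cite{ss94}
satisfies the full axiom.

\begin{quest}
Is it consistent with MA$_{\omega_1}$ that a nontrivial automorphism exists
while every $\mathcal{J}(\Phi)$ is generated by one set together with the
finite sets?
\end{quest}

Theorem~\ref{conseq}(3) shows that Brian's theorem \cite{brian}, that under CH
the shift is conjugate to its inverse, does not follow from the existence of
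nowhere trivial automorphisms. On the other hand, Theorem~\ref{conseq}(4)
leaves open the following question from \cite{hvm}.

\begin{quest}
Does the existence of a nowhere trivial automorphism imply that the
automorphism group of $\pf$ is simple?
\end{quest}

\begin{thebibliography}{99}

\bibitem{anderson}
R.~D. Anderson, \emph{The algebraic simplicity of certain groups of
homeomorphisms}, Amer. J. Math. \textbf{80} (1958), 955--963.

\bibitem{bj}
T.~Bartoszy\'nski and H.~Judah, \emph{Set theory: on the structure of the real
line}, A K Peters, 1995.

\bibitem{brian}
W.~Brian, \emph{Does $\pf$ know its right hand from its left?},
arXiv:2402.04358.

\bibitem{bd}
W.~Brian and A.~Dow, \emph{Nontrivial automorphisms of
$\pw(\omega)/\mathrm{Fin}$ in Cohen models}, arXiv:2603.07214.

\bibitem{dfv}
B.~De Bondt, I.~Farah and A.~Vignati, \emph{Trivial isomorphisms between
reduced products}, preprint, 2023.

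\bibitem{vd}
E.~K. van Douwen, \emph{The automorphism group of $\pf$ need not be simple},
Topology Appl. \textbf{34} (1990), 97--103.

\bibitem{dow}
A.~Dow, \emph{Automorphisms of $\pf$ and large continuum}, arXiv:2207.10557.

\bibitem{aq}
I.~Farah, \emph{Analytic quotients}, Mem. Amer. Math. Soc. \textbf{148}
(2000), no.~702.

\bibitem{luzin}
I.~Farah, \emph{Luzin gaps}, Trans. Amer. Math. Soc. \textbf{356} (2004),
2197--2239.

\bibitem{biba}
I.~Farah, \emph{Biba's trick, with applications}, preprint, 2024.

\bibitem{fs}
I.~Farah and S.~Solecki, \emph{Two $F_{\sigma\delta}$ ideals}, Proc. Amer.
Math. Soc. \textbf{131} (2003), 1971--1975.

\bibitem{fuchino}
S.~Fuchino, \emph{On the simplicity of the automorphism group of $\pf$}, Arch.
Math. Logic \textbf{31} (1992), 319--330.

\bibitem{hvm}
K.~P. Hart and J.~van Mill, \emph{Problems on $\beta\mathbb{N}$}, Topology
Appl. \textbf{364} (2025), 109092.

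\bibitem{lm}
P.~Larson and P.~McKenney, \emph{Automorphisms of
$\pw(\lambda)/\mathcal{I}_\kappa$}, Fund. Math. \textbf{233} (2016), 271--291.

\bibitem{moore}
J.~T. Moore, \emph{Some remarks on the Open Coloring Axiom}, Ann. Pure Appl.
Logic \textbf{172} (2021), 102912.

\bibitem{roitman}
J.~Roitman, \emph{Adding a random or a Cohen real: topological consequences
and the effect on Martin's axiom}, Fund. Math. \textbf{103} (1979), 47--60.

\bibitem{rudin}
W.~Rudin, \emph{Homogeneity problems in the theory of \v{C}ech
compactifications}, Duke Math. J. \textbf{23} (1956), 409--419.

\bibitem{pf}
S.~Shelah, \emph{Proper forcing}, Lecture Notes in Mathematics 940, Springer,
1982.

\bibitem{sh84}
S.~Shelah, \emph{Can you take Solovay's inaccessible away?}, Israel J. Math.
\textbf{48} (1984), 1--47.

\bibitem{ss88}
S.~Shelah and J.~Stepr\={a}ns, \emph{PFA implies all automorphisms are
trivial}, Proc. Amer. Math. Soc. \textbf{104} (1988), 1220--1225.

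\bibitem{ss89}
S.~Shelah and J.~Stepr\={a}ns, \emph{Non-trivial homeomorphisms of $\betan$
without the continuum hypothesis}, Fund. Math. \textbf{132} (1989), 135--141.

\bibitem{ss94}
S.~Shelah and J.~Stepr\={a}ns, \emph{Somewhere trivial autohomeomorphisms},
J. London Math. Soc. \textbf{49} (1994), 569--580.

\bibitem{ss02}
S.~Shelah and J.~Stepr\={a}ns, \emph{Martin's axiom is consistent with the
existence of nowhere trivial automorphisms}, Proc. Amer. Math. Soc.
\textbf{130} (2002), 2097--2106.

\bibitem{ss16}
S.~Shelah and J.~Stepr\={a}ns, \emph{When automorphisms of
$\pw(\kappa)/[\kappa]^{<\aleph_0}$ are trivial off a small set}, Fund. Math.
\textbf{235} (2016), 167--181.

\bibitem{st03}
J.~Stepr\={a}ns, \emph{The autohomeomorphism group of the \v{C}ech--Stone
compactification of the integers}, Trans. Amer. Math. Soc. \textbf{355}
(2003), 4223--4240.

\bibitem{tod}
S.~Todorcevic, \emph{Partition problems in topology}, Contemporary Mathematics
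84, Amer. Math. Soc., 1989.

\bibitem{vel86}
B.~Velickovic, \emph{Definable automorphisms of $\pf$}, Proc. Amer. Math. Soc.
\textbf{96} (1986), 130--135.

\bibitem{vel93}
B.~Velickovic, \emph{OCA and automorphisms of $\pf$}, Topology Appl.
\textbf{49} (1993), 1--13.

\end{thebibliography}
\end{document}
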